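\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\oh}{\mathcal{O}_q(H(N))}
\newcommand{\boh}{\mathfrak{o}_q(H(N))}
\newcommand{\eoh}{\widehat{\mathfrak{o}}_q(H(N))}
\newcommand{\omn}{\mathcal{O}_q(M_N)}
\newcommand{\ot}{\mathcal{O}_q(T(N))}
\newcommand{\ugl}{U_q(\mathfrak{gl}_N)}
\newcommand{\bgl}{\mathfrak{u}_q(\mathfrak{gl}_N)}
\newcommand{\bglk}[1]{\mathfrak{u}_q^{(#1)}(\mathfrak{gl}_N)}
\newcommand{\tp}{\tilde{p}}
\newcommand{\hr}{\hat{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\act}{\triangleleft}

\title{On the Small Reflection Equation Algebra:\\ A Proof by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
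\maketitle

\begin{abstract}
\noindent We give a short proof of Moore's isomorphism between the small reflection
equation algebra of $GL_N$ and the small quantum group, at odd and even roots of unity.
The isomorphism comes from a dimension count. We then deduce Moore's presentation by
quantum minors from a homogeneity argument, without expanding any power of a quantum
determinant.
\end{abstract}

\section{Introduction}

Cherednik's \textit{reflection equation} \cite{Cherednik} is the boundary counterpart of the
Yang--Baxter equation, and the algebra it defines is the \textit{reflection equation algebra}
(REA) \cite{KulishSklyanin}. For the standard $R$-matrix of $GL_N$, the REA $\oh$ lies between
two quantum groups. It is the quantum matrix algebra $\omn$ with a twisted product \cite{Majid},
and it maps to $\ugl$ by writing its generating matrix $Z=(z_{ij})$ as a product of two
triangular matrices.

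At a root of unity, both quantum groups have finite dimensional quotients
\cite{Lusztig,ParshallWang}. Twisting the relations of the first quotient produces the
\textit{small REA} $\boh$. Cooke and Laugwitz \cite{CookeLaugwitz} computed the twisted
relations at odd roots of unity. Moore then proved the following, in which $p$ and $\tp$ are the
orders of $q$ and $q^2$, and $Z_{[k],[k]}$ are the leading quantum minors of $Z$.

\begin{thm*}[{\cite[Corollary 4.10 and Theorem 4.8]{Moore}}]
Let $q\neq\pm1$ be a root of unity.
\begin{enumerate}
\item If $p$ is odd, then $\boh\simeq\bgl$ as algebras. If $p$ is even, then adjoining square
roots of the $Z_{[k],[k]}$ to $\boh$ gives an algebra isomorphic to $\bglk{2}$.
\item In both cases, $\boh$ is the quotient of $\oh$ by the relations
\[
Z_{[k],[k]}^p=1\quad(1\leq k\leq N),\qquad z_{ij}^{\tp}=0\quad(i\neq j).\]
\end{enumerate}
\end{thm*}

The proof in \cite{Moore} begins with (2). It takes the Parshall--Wang expansion of the $\tp$th
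power of the quantum determinant, adapted to even orders, and rewrites it in the twisted product
by means of four lemmas. Part (1) is then derived from the dimension of the small quantum
function algebra, and from the theorem, going back to \cite{JosephLetzter}, that a localization
of $\oh$ is $\ugl$.

We argue in the other direction. An evident spanning set bounds $\dim\boh$ from above, and
Gaussian elimination shows that the map to the small quantum group is onto. The dimensions match,
which proves (1) and shows that the spanning set is a basis. Part (2) follows by expanding one
homogeneous element in this basis. The determinant identity, the localization theorem and the
dimension of the small function algebra are all unnecessary. We quote only standard facts about
quantum matrices and the twisted product, and the PBW theorem for $\ugl$. Each is stated where it
first appears.

What we contribute is this arrangement of the argument; the tools are older. The map to $\ugl$
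is that of Drinfeld \cite{Drinfeld} and Reshetikhin--Semenov-Tian-Shansky \cite{RSTS}, and its
multiplicativity is found in \cite{Majid}. At odd orders, its bijectivity is a form of the
factorizability of small quantum groups \cite{Lyubashenko,LyubashenkoMajid}. The observation that
Frobenius powers braid trivially is familiar, see for example \cite{GJS}. For the relation between
the REA and the even part of a quantum group in general type, see \cite{LTV}.

\subsection*{Contents}
Section \ref{sec:background} collects what we need about $\omn$ and $\ugl$. Section
\ref{sec:rea} introduces the REA and its map to $\ugl$. The two parts of the theorem are proved in
Section \ref{sec:small}, as Theorems \ref{thm:iso} and \ref{thm:presentation}.

\subsection*{Notation}
We work over $\mathbb{C}$ and use the conventions of \cite{Moore}. Put $\eta:=q^{\tp}$. Either $p$
is odd, $p=\tp$ and $\eta=1$, or else $p=2\tp$ and $\eta=-1$. Always $\tp\geq2$. We write
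$[k]:=\{1,\dots,k\}$, and $e_{ij}$ for the matrix units. For an $N\times N$ matrix $M$ we write
$M_1=M\otimes I$ and $M_2=I\otimes M$. Coproducts are written $\Delta(f)=f_{(1)}\otimes f_{(2)}$.

\section{Background}\label{sec:background}

\subsection{$\omn$ and its bicharacter}

The facts recalled here, up to Lemma \ref{lem:frobenius}, hold for every $q\neq0$; see
\cite[Chapters 9 and 10]{KlimykSchmudgen} or \cite{ParshallWang}. Let
\[
R:=\sum_{i,j}q^{-\delta_{ij}}e_{ii}\otimes e_{jj}+(q^{-1}-q)\sum_{i<j}e_{ij}\otimes e_{ji},
\qquad \hr:=\Sigma R,\]
where $\Sigma$ is the flip. The bialgebra $\omn$ is generated by the entries of $X=(x_{ij})$, with
relations $\hr X_1X_2=X_1X_2\hr$ and coproduct $\Delta(x_{ij})=\sum_kx_{ik}\otimes x_{kj}$. In
particular,
\begin{equation}\label{eq:rowcol}
x_{ia}x_{ib}=qx_{ib}x_{ia},\qquad x_{ai}x_{bi}=qx_{bi}x_{ai}\qquad(a<b).
\end{equation}
The lexicographically ordered monomials $x^m=\prod x_{ij}^{m_{ij}}$, for $m$ a matrix of
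non-negative integers, form a basis. The algebra is $\mathbb{Z}^N$-graded by \textit{row degree},
the degree of $x^m$ being the vector of row sums of $m$.

For $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$, the \textit{quantum minor}
\[
X_{IJ}:=\sum_{\sigma\in S_k}(-q)^{l(\sigma)}x_{i_1j_{\sigma(1)}}\cdots x_{i_kj_{\sigma(k)}}
\quad\text{satisfies}\quad \Delta(X_{IJ})=\sum_{|K|=k}X_{IK}\otimes X_{KJ}.\]
Directly from the definition,
\begin{equation}\label{eq:triangular}
\begin{aligned}
X_{[k],K}&\equiv\delta_{K,[k]}\,x_{11}\cdots x_{kk}&&\text{modulo the $x_{ij}$ with $i<j$},\\
X_{[k],[k]}&\equiv x_{11}\cdots x_{kk}&&\text{modulo the $x_{ij}$ with $i>j$}.
\end{aligned}
\end{equation}

There is a bilinear form $\br$ on $\omn$ with $\br(X_1,X_2)=R$ and
$\br(f,1)=\br(1,f)=\varepsilon(f)$, such that
\begin{gather}
\br(fg,h)=\br(f,h_{(1)})\br(g,h_{(2)}),\qquad \br(f,gh)=\br(f_{(1)},h)\br(f_{(2)},g),
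\label{eq:bichar}\\
\br(f_{(1)},g_{(1)})f_{(2)}g_{(2)}=g_{(1)}f_{(1)}\br(f_{(2)},g_{(2)}).\label{eq:cqt}
\end{gather}
There is also a bilinear form $\br'$ with
\begin{equation}\label{eq:rprime}
\br(f_{(1)},g_{(2)})\br'(f_{(2)},g_{(1)})=\br'(f_{(1)},g_{(2)})\br(f_{(2)},g_{(1)})
=\varepsilon(f)\varepsilon(g).
\end{equation}
By \eqref{eq:bichar}, $\rho(g):=(\br(x_{ab},g))_{a,b}$ is an anti-homomorphism from $\omn$ to the
$N\times N$ matrices. Its values on the generators are
\begin{equation}\label{eq:rho}
\rho(x_{ii})=\sum_aq^{-\delta_{ai}}e_{aa},\qquad
\rho(x_{ij})=\delta_{j<i}(q^{-1}-q)e_{ji}\quad(i\neq j).
\end{equation}

The only place where we compute at a root of unity is the next lemma. Its first identity is from
\cite[Lemma 7.2.2]{ParshallWang}.

\begin{lemma}\label{lem:frobenius}
The elements $y_{ij}:=x_{ij}^{\tp}$ satisfy
\[
\Delta(y_{ij})=\sum_ky_{ik}\otimes y_{kj},\qquad
\br(x_{ab},y_{ij})=\br(y_{ij},x_{ab})=\delta_{ab}\delta_{ij}\eta^{\delta_{ai}},\qquad
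x_{ab}y_{ij}=\pm y_{ij}x_{ab}.\]
Moreover, $x_{ii}^p$ is central.
\end{lemma}
\begin{proof}
By \eqref{eq:rowcol}, the summands $v_k=x_{ik}\otimes x_{kj}$ of $\Delta(x_{ij})$ satisfy
$v_kv_l=q^2v_lv_k$ for $k<l$. Since $q^2$ has order $\tp$, the $q$-binomial theorem gives
$(\sum v_k)^{\tp}=\sum v_k^{\tp}$. Raising \eqref{eq:rho} to the power $\tp\geq2$ gives
$\br(x_{ab},y_{ij})$. The homomorphism $f\mapsto(\br(f,x_{ab}))_{a,b}$ takes the same values
\eqref{eq:rho}, with $\delta_{i<j}$ in place of $\delta_{j<i}$, and this gives
$\br(y_{ij},x_{ab})$. Now \eqref{eq:cqt} reads
$\eta^{\delta_{ai}}x_{ab}y_{ij}=\eta^{\delta_{bj}}y_{ij}x_{ab}$. The last claim follows because
$\eta^{p/\tp}=1$.
\end{proof}

\subsection{$\ot$, $\ugl$ and $\bgl$}

The algebra $\ot$ is generated by the entries of an upper triangular matrix
$T^u=(t_{ij})_{i\leq j}$ and a lower triangular matrix $T^l=(t_{ij})_{i\geq j}$. The two matrices
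share their diagonal entries, which are required to be invertible, and
\begin{equation}\label{eq:rtt}
\hr T^u_1T^u_2=T^u_1T^u_2\hr,\qquad \hr T^l_2T^l_1=T^l_2T^l_1\hr,\qquad
T^u_2\hr T^l_2=T^l_1\hr T^u_1.
\end{equation}
These relations include
\begin{equation}\label{eq:weights}
t_{kk}t_{ij}=q^{\delta_{ki}-\delta_{kj}}t_{ij}t_{kk}.
\end{equation}
This is the $R$-matrix presentation of $\ugl$ \cite[Theorem 8.33]{KlimykSchmudgen}. Here
$t_{ii}=K_i^{-1}$, and the $t_{ij}$ with $i\neq j$ are the root vectors $E_\alpha,F_\alpha$, up to
non-zero scalars and monomials in the $K_i$. Like \cite{Moore}, we identify the two algebras. When
$q^2=-1$ the Serre relations degenerate, and this identification is to be read as the definition
of $\ugl$.

\begin{defin}
For $\kappa\geq1$, the \textbf{small quantum group} $\bglk{\kappa}$ is the quotient of $\ot$ by
$t_{ii}^{\kappa p}=1$ and $t_{ij}^{\tp}=0$ for $i\neq j$. We write $\bgl:=\bglk{1}$.
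\end{defin}

We use the PBW theorem in the following form. \textit{For any $q\neq0$ and a suitable order of
the generators, the ordered monomials in the $t_{ij}$, with non-negative exponents for $i\neq j$
and integer exponents for $i=j$, form a basis of $\ot$.} This is \cite[Corollary 2.2]{GowMolev},
applied with $q^{-1}$ for $q$, $\overline{T}=T^u$ and $T=(T^l)^{-1}$. (The basis there uses the
entries of $T$. The antipode, an anti-automorphism of the lower triangular subalgebra, carries
them to the entries of $T^l$.)

By the first two relations in \eqref{eq:rtt}, there are a homomorphism $\pi^u$ and an
anti-homomorphism $\pi^l$ from $\omn$ to $\ot$ with $\pi^u(X)=T^u$ and $\pi^l(X)=T^l$. The third
relation gives, for all $f,g\in\omn$,
\begin{equation}\label{eq:cross}
\pi^u(f_{(1)})\,\br(f_{(2)},g_{(1)})\,\pi^l(g_{(2)})
=\pi^l(g_{(1)})\,\br(f_{(1)},g_{(2)})\,\pi^u(f_{(2)}).
\end{equation}
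Indeed, on generators \eqref{eq:cross} says $T^u_1RT^l_2=T^l_2RT^u_1$, which is that relation
multiplied by $\Sigma$. If $f$ or $g$ is a product, split $\br$ by \eqref{eq:bichar} and apply
\eqref{eq:cross} to the two factors in turn. Thus it holds in general, by induction on degree.

We check that the usual dimension formula is valid at every order.

\begin{lemma}\label{lem:dim}
Let $d:=p^N\tp^{N^2-N}$. Then $\dim\bglk{\kappa}=\kappa^Nd$.
\end{lemma}
\begin{proof}
Each $t_{ij}^{\tp}$ commutes up to sign with each $t_{ab}$. If the two lie in the same triangular
matrix, apply $\pi^u$ or $\pi^l$ to Lemma \ref{lem:frobenius}. Otherwise, put
$(f,g)=(x_{ab},y_{ij})$ or $(y_{ij},x_{ab})$ in \eqref{eq:cross} and use the same lemma. Also
$t_{ii}^p$ is central, by \eqref{eq:weights}. So the defining ideal is spanned by the PBW monomials
having an off-diagonal exponent at least $\tp$, together with the differences of PBW monomials
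that agree except for a shift of $\kappa p$ in a diagonal exponent. The formula follows.
\end{proof}

\section{The Reflection Equation Algebra and its Map to $\ugl$}\label{sec:rea}

The algebra $\oh$ is generated by the entries of $Z=(z_{ij})$, with relations
$\hr Z_2\hr Z_2=Z_2\hr Z_2\hr$. Majid's theorem (\cite[Section 7.4]{Majid},
\cite[Section 10.3]{KlimykSchmudgen}) states that
\[
f\ast g:=\br(f_{(1)},g_{(2)})\,f_{(2)}g_{(3)}\,\br'(f_{(3)},g_{(1)})\]
is an associative product on $\omn$, and that there is an algebra isomorphism
\[
\psi:(\omn,\ast)\rightarrow\oh,\qquad\psi(X)=Z.\]
In \cite{Moore} this linear map is written $\Phi^{-1}\circ\phi_\ast$. Products and powers inside
$\psi$ will always be those of $\omn$. By \eqref{eq:rprime}, the definition of $\ast$ can be
rearranged as
\begin{equation}\label{eq:twist}
\br(f_{(1)},g_{(1)})\,\psi(f_{(2)}g_{(2)})=\psi(f_{(1)})\,\br(f_{(2)},g_{(1)})\,\psi(g_{(2)}).
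\end{equation}
The \textit{leading quantum minors} are $Z_{[k],[k]}:=\psi(X_{[k],[k]})$. Set
$\tau_k:=t_{11}\cdots t_{kk}$.

\begin{prop}\label{prop:chi}
There is an algebra homomorphism $\chi:\oh\rightarrow\ot$ with
$\chi(\psi(f))=\pi^l(f_{(1)})\pi^u(f_{(2)})$. It satisfies
\begin{equation}\label{eq:values}
\chi(z_{ij})=\sum_{k\leq\min(i,j)}t_{ik}t_{kj},\qquad
\chi(\psi(y_{ij}))=\sum_{k\leq\min(i,j)}t_{ik}^{\tp}t_{kj}^{\tp},\qquad
\chi(Z_{[k],[k]})=\tau_k^2.
\end{equation}
\end{prop}
\begin{proof}
Let $\gamma(f):=\pi^l(f_{(1)})\pi^u(f_{(2)})$. Using \eqref{eq:cross} and then \eqref{eq:cqt},
\[
\gamma(f_{(1)})\br(f_{(2)},g_{(1)})\gamma(g_{(2)})
=\pi^l(g_{(1)}f_{(1)})\br(f_{(2)},g_{(2)})\pi^u(f_{(3)}g_{(3)})
=\br(f_{(1)},g_{(1)})\gamma(f_{(2)}g_{(2)}).\]
Together with \eqref{eq:rprime}, this gives
\[
\gamma(f\ast g)=\gamma(f_{(1)})\br(f_{(2)},g_{(2)})\gamma(g_{(3)})\br'(f_{(3)},g_{(1)})
=\gamma(f)\gamma(g).\]
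Hence $\chi:=\gamma\circ\psi^{-1}$ is a homomorphism. The values \eqref{eq:values} are read off
from the coproducts of $x_{ij}$, $y_{ij}$ and $X_{[k],[k]}$, using \eqref{eq:triangular} for the
last.
\end{proof}

\section{The Structure of Small $\oh$}\label{sec:small}

\begin{defin}[\cite{CookeLaugwitz,Moore}]
Let $c_i:=\psi(x_{ii}^p)$. Let $\mci_0$ be the ideal of $\oh$ generated by the $\psi(y_{ij})$ with
$i\neq j$, and let $\mci$ be the ideal generated by $\mci_0$ and all the $c_i-1$. The
\textbf{small reflection equation algebra} is $\boh:=\oh/\mci$.

Its \textbf{extension by square roots} $\eoh$ is obtained by adjoining commuting elements
$w_k=Z_{[k],[k]}^{1/2}$, $1\leq k\leq N$, with relations
\[
w_k^2=Z_{[k],[k]},\qquad w_kz_{ij}=q^{\delta_{i\leq k}-\delta_{j\leq k}}z_{ij}w_k.\]
\end{defin}

The commutation rule is the one implicit in \cite{Moore}, where $Z_{[k],[k]}^{1/2}$ is identified
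with $\tau_k$.

One lemma about the twisted product suffices. Part (3) of it is
\cite[Proposition 4.23]{CookeLaugwitz}, and part (2) is a case of \cite[Lemma 4.5]{Moore}; we
prove all three parts. A \textit{word} is a product of generators $x_{ab}$ in any order.

\begin{lemma}\label{lem:untwist}
Let $f$ be a word and $n\geq0$. Then:
\begin{enumerate}
\item $\psi(fy_{ij})=\pm\psi(f)\psi(y_{ij})$, $\ \psi(fx_{ii}^p)=\psi(f)c_i$, and
$c_i=\psi(y_{ii})^{p/\tp}$.
\item $\psi(X_{[k],[k]}^n)=Z_{[k],[k]}^n$.
\item $\psi(x_{ij}^n)=q^{n(n-1)/2}z_{ij}^n$ for $i\neq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:bichar}, $g\act f:=\br(f,g_{(1)})g_{(2)}$ is a right action of $\omn$ on itself, and
\eqref{eq:twist} says
\begin{equation}\label{eq:action}
\psi\big(f_{(2)}(g\act f_{(1)})\big)=\psi(f_{(1)})\,\psi(g\act f_{(2)}).
\end{equation}
Suppose that $g\act x_{ab}=\delta_{ab}\theta_ag$ for all $a,b$, with non-zero scalars $\theta_a$.
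For $f=x_{a_1b_1}\cdots x_{a_sb_s}$, only one term survives on each side of \eqref{eq:action}, and
we get
\begin{equation}\label{eq:eigen}
\psi(fg)=\frac{\theta_{b_1}\cdots\theta_{b_s}}{\theta_{a_1}\cdots\theta_{a_s}}\,\psi(f)\psi(g).
\end{equation}

(1) By Lemma \ref{lem:frobenius}, \eqref{eq:eigen} applies to $g=y_{ij}$, with
$\theta_a=\eta^{\delta_{ai}}$. This gives the first formula. If $p=\tp$ the sign is $+$, and we are
done. If $p=2\tp$, the words $f$ and $fy_{ii}$ produce the same sign, so
$\psi(fy_{ii}^2)=\psi(f)\psi(y_{ii})^2$. Taking $f=1$ identifies $c_i$.

(2) By \eqref{eq:triangular} and \eqref{eq:rho}, \eqref{eq:eigen} applies to $g=X_{[k],[k]}$, with
$\theta_a=q^{-\delta_{a\leq k}}$. The scalar is $1$ for every word whose indices lie in $[k]$, so
$\psi(X_{[k],[k]}^{n+1})=\psi(X_{[k],[k]}^n)Z_{[k],[k]}$.

(3) For $g=x_{ij}^n$ we have
\[
g\act x_{ab}=\sum_{k_1,\dots,k_n}\rho(x_{ik_1}\cdots x_{ik_n})_{ab}\,x_{k_1j}\cdots x_{k_nj}.\]
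If some $k_s\neq i$, then by \eqref{eq:rho} the matrix $\rho(x_{ik_1}\cdots x_{ik_n})$ is a multiple
of an off-diagonal matrix unit in column $i$. Hence
$g\act x_{ab}=\delta_{ab}q^{-n\delta_{ai}}g$ whenever $a=i$ or $b\neq i$. These are the only cases
that occur in \eqref{eq:action} for $f=x_{ij}$, which therefore reads
$q^{-n}\psi(x_{ij}^{n+1})=z_{ij}\psi(x_{ij}^n)$.
\end{proof}

Let $\Lambda$ be the set of exponent matrices $m$ with $m_{ii}<p$ for all $i$ and $m_{ij}<\tp$ for
all $i\neq j$. It has $d$ elements. By Lemma \ref{lem:frobenius}, a factor $y_{ij}$ of a monomial
can be moved to its right end up to sign, and a factor $x_{ii}^p$ with no sign. So Lemma
\ref{lem:untwist}(1) gives two reduction rules:
\begin{align}
\psi(x^m)&\in\mci_0&&\text{if $m_{ij}\geq\tp$ for some $i\neq j$},\label{eq:red1}\\
\psi(x^m)&\equiv\psi(x^{\bar m})\pmod{\mci}&&\text{otherwise},\label{eq:red2}
\end{align}
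where $\bar m\in\Lambda$ is $m$ with its diagonal entries reduced modulo $p$. In particular, the
$\psi(x^m)$ with $m\in\Lambda$ span $\boh$, and $\dim\boh\leq d$.

We are now ready for the isomorphism.

\begin{thm}\label{thm:iso}
For every root of unity $q\neq\pm1$, the map $\chi$ and the assignment $w_k\mapsto\tau_k$ induce an
algebra isomorphism
\[
\eoh\simeq\bglk{2}.\]
Its restriction to $\boh$ is injective, and the $\psi(x^m)$ with $m\in\Lambda$ form a basis of
$\boh$. If $p$ is odd, $\chi$ also induces an algebra isomorphism $\boh\simeq\bgl$.
\end{thm}
\begin{proof}
Let $\kappa\in\{1,2\}$, and compose $\chi$ with the quotient map to $\bglk{\kappa}$. By
\eqref{eq:values}, $\psi(y_{ij})$ is sent to $\delta_{ij}t_{ii}^{2\tp}$. Hence
$c_i=\psi(y_{ii})^{p/\tp}$ is sent to $t_{ii}^{2p}=1$, and we obtain a homomorphism
$\boh\rightarrow\bglk{\kappa}$. Call its image $C_\kappa$. By \eqref{eq:values} and
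\eqref{eq:weights}, the $\tau_k$ satisfy the relations of the $w_k$, so the homomorphism extends to
$\eoh$.

The extended map is onto. Indeed, its image contains the $\tau_k$, which have finite order, and so
contains every $t_{kk}^{\pm1}$. For $i>k$ we have
\[
t_{ik}t_{kk}=\chi(z_{ik})-\sum_{a<k}t_{ia}t_{ak},\qquad
t_{kk}t_{ki}=\chi(z_{ki})-\sum_{a<k}t_{ka}t_{ai},\]
so by induction on $k$ it contains every $t_{ik}$ and $t_{ki}$.

As a left $\boh$-module, $\eoh$ is spanned by the $2^N$ products of distinct $w_k$. Therefore
$\dim\eoh\leq2^Nd$, which is $\dim\bglk{2}$ by Lemma \ref{lem:dim}. So for $\kappa=2$ the surjection
is an isomorphism. For the same reason $\bglk{2}$ is spanned over $C_2$ by $2^N$ elements, whence
\[
d\leq\dim C_2\leq\dim\boh\leq d.\]
This gives the injectivity and the basis.

Finally, let $p$ be odd and $\kappa=1$. Then $\tau_k=(\tau_k^2)^{(p+1)/2}$ already lies in $C_1$, so
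$C_1=\bgl$. Both $\boh$ and $\bgl$ have dimension $d$.
\end{proof}

The presentation by quantum minors now follows from the basis.

\begin{thm}\label{thm:presentation}
For every root of unity $q\neq\pm1$, the ideal $\mci$ is generated by
\[
Z_{[k],[k]}^p-1\quad(1\leq k\leq N),\qquad z_{ij}^{\tp}\quad(i\neq j).\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:untwist}(3), the $z_{ij}^{\tp}$ with $i\neq j$ generate $\mci_0$. It is enough to
show that
\begin{equation}\label{eq:key}
Z_{[k],[k]}^p\equiv c_1\cdots c_k\pmod{\mci_0}\qquad(1\leq k\leq N),
\end{equation}
since the relations $c_1\cdots c_k=1$ for all $k$ are equivalent to the relations $c_k=1$ for all
$k$.

Let $h:=X_{[k],[k]}^p-x_{11}^p\cdots x_{kk}^p$. By Lemma \ref{lem:untwist},
$\psi(h)=Z_{[k],[k]}^p-c_1\cdots c_k$. Its image in $\bglk{2}$ is $\tau_k^{2p}-1=0$, so
$\psi(h)\in\mci$ by Theorem \ref{thm:iso}.

Expand $h=\sum\alpha_mx^m$. Since $h$ is homogeneous for the row degree, all the matrices $m$ that
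occur have the same row sums, so each is determined by its off-diagonal entries. Modulo $\mci$, the
terms of $\psi(h)$ covered by \eqref{eq:red1} vanish. By \eqref{eq:red2}, the others become
$\alpha_m\psi(x^{\bar m})$, and the $\bar m$ are distinct because their off-diagonal entries are.
These $\psi(x^{\bar m})$ are linearly independent in $\boh$, so their coefficients $\alpha_m$ are
zero. Thus every term of $\psi(h)$ is covered by \eqref{eq:red1}, which proves \eqref{eq:key}.
\end{proof}

\end{document}
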